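\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\VRep}{VRep}
\newcommand{\M}{\mathsf{M}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\K}{\mathsf{K}}

\title[Braid matroids via two excluded minors]{Kazhdan--Lusztig polynomials of braid matroids via two excluded minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ferroni and Larson proved that the coefficients of the Kazhdan--Lusztig and
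$Z$-polynomials of braid matroids count quasi series-parallel matroids, and that
this holds equivariantly for the stabilizer of a vertex. We give a simpler,
self-contained proof. It works directly with the two excluded minors, and needs
neither the structure theorem for series-parallel matroids nor a comparison of
automorphism groups. The key step is a short duality argument, which finds one of
the excluded minors in any smallest counterexample to the degree bound.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

Kazhdan and Lusztig \cite{KL} attached a polynomial to each Bruhat interval by
means of a recursion and a degree bound, and Stanley \cite{Stanley} extended this
scheme to a wide class of posets. The version for matroids is due to Elias,
Proudfoot, and Wakefield \cite{EPW}. Its coefficients are non-negative, by a
Hodge-theoretic theorem of Braden, Huh, Matherne, Proudfoot, and Wang
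\cite{BHMPW}, but that theorem does not exhibit objects which they count.

For the braid matroid $\K_n$, the cycle matroid of the complete graph on $[n]$,
such objects were found by Ferroni and Larson \cite{FL}. They are the simple
matroids on $[n-1]$ having neither $\U_{2,4}$ nor $\K_4$ as a minor. The purpose
of this note is to derive their theorem, in its equivariant form, from the
definitions alone.

\subsection{Kazhdan--Lusztig polynomials of matroids}\label{sec:definition}

We use the same definition as \cite{FL}. Let a finite group $\Gamma$ act by
automorphisms, not necessarily faithfully, on a loopless matroid $\M$. Write
$\mathcal{L}(\M)$ for the lattice of flats, $\Gamma_F$ for the stabilizer of a
flat $F$, and $\VRep(\Gamma)$ for the ring of virtual complex representations.
The \emph{equivariant Kazhdan--Lusztig polynomials}
$P^\Gamma_\M(t)\in\VRep(\Gamma)[t]$ form the only family with the following
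three properties \cite[Appendix~A]{BHMPW}.
\begin{enumerate}[\normalfont(i)]
\item In rank zero, $P^\Gamma_\M(t)$ is the trivial representation.
\item In positive rank, $P^\Gamma_\M(t)$ has degree less than $\rk(\M)/2$.
\item The \emph{equivariant $Z$-polynomial}
\begin{equation}\label{eq:Z}
Z^\Gamma_\M(t)=\sum_{[F]\in\mathcal{L}(\M)/\Gamma}
t^{\rk(F)}\Ind_{\Gamma_F}^{\Gamma}P^{\Gamma_F}_{\M/F}(t)
\end{equation}
satisfies $Z^\Gamma_\M(t)=t^{\rk(\M)}Z^\Gamma_\M(t^{-1})$.
\end{enumerate}
The trivial group gives the ordinary polynomials $P_\M(t)$ and $Z_\M(t)$. In that
case the characterization comes from \cite{PXY,BV}. The equivariant theory was
introduced in \cite{GPY}.

\subsection{The Kazhdan--Lusztig theory of braid matroids}

Before \cite{FL}, the polynomials of $\K_n$ had been approached through
recurrences \cite{EPW,PXY}, symmetric functions \cite{GPY}, representation
stability \cite{PY}, and sums of Stirling numbers \cite{KW}. The
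Ferroni--Larson theorem settled a conjecture of \cite{EPW} on leading
coefficients, and it led to further explicit formulas in \cite{GPYZ,PXY2}.

The proof in \cite{FL} checks that the proposed polynomials have the three
properties above. Duality of matroids gives the symmetry in (iii), and
simplification of matroids gives the recursion \eqref{eq:Z}. Both ideas belong to
Ferroni and Larson, and we keep them. Their proof has two further ingredients.
\begin{enumerate}[\normalfont(a)]
\item The degree bound is obtained by counting the steps in a construction by
series and parallel extensions \cite[Proposition~2.10]{FL}. That the absence of
the two minors guarantees such a construction is a structure theorem of Brylawski
\cite[Theorem~7.6]{Brylawski}, which extends work of Dirac \cite{Dirac} and
Duffin \cite{Duffin} on graphs.
\item Each contraction of $\K_n$ is compared with a smaller braid matroid through
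a quotient of its symmetry group \cite[Proposition~3.1]{FL}. The induced
representations are then matched one orbit of matroids at a time, by computing
stabilizers.
\end{enumerate}
Their recent generalization to Dowling geometries \cite{FL2} follows the same
route and quotes both propositions.

\subsection{Main results}

Call a matroid \emph{quasi series-parallel} when none of its minors is isomorphic
to $\U_{2,4}$ or $\K_4$. This includes the empty matroid. Write
$\mathcal{A}(m,r)$ for the set of such matroids with ground set $[m]$ and rank
$r$, and $\mathcal{S}(m,r)$ for the subset of simple ones. We prove the following
two statements, which are Theorems~1.1 and~1.2 of \cite{FL}.

\begin{theorem}[Ferroni--Larson]\label{thm:ordinary}
For every $n\geq1$,
\[
P_{\K_n}(t)=\sum_{i}|\mathcal{S}(n-1,n-1-i)|\,t^i
\quad\text{and}\quad
Z_{\K_n}(t)=\sum_{i}|\mathcal{A}(n-1,n-1-i)|\,t^i.
\]
\end{theorem}

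\begin{theorem}[Ferroni--Larson]\label{thm:equivariant}
Let $\mathfrak{S}_{n-1}\subseteq\mathfrak{S}_n$ be the stabilizer of a vertex,
which we label $n$. Writing $\mathbb{C}[X]$ for the permutation representation on
a set $X$, we have
\begin{align*}
P^{\mathfrak{S}_{n-1}}_{\K_n}(t)&=\sum_{i}\mathbb{C}[\mathcal{S}(n-1,n-1-i)]\,t^i,\\
Z^{\mathfrak{S}_{n-1}}_{\K_n}(t)&=\sum_{i}\mathbb{C}[\mathcal{A}(n-1,n-1-i)]\,t^i.
\end{align*}
\end{theorem}

Our proof uses neither (a) nor (b). We obtain the degree bound straight from the
excluded minors (Proposition~\ref{prop:bound}). The point is that a smallest
counterexample has exactly twice as many elements as its rank, and hence so does
its dual. This forces a cocircuit of size three, which spans a copy of $\K_4$.
Series and parallel extensions play no part. In fact the structure theorem in (a)
follows from the bound in a few lines (Corollary~\ref{cor:structure}), so the
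theorems are also proved for the constructive definition of the class.

To avoid (b), we keep $n$ fixed and treat all contractions of $\K_n$ together.
The equivariant recursion then becomes the decomposition of one finite set into
the fibers of one map.

\section{Background}

We need only the basic facts on flats, minors, and duals, for which we refer to
\cite{Oxley}. The \emph{corank} of a matroid $\M$ on $E$ is
$|E|-\rk(\M)=\rk(\M^*)$. The \emph{simplification} $\overline{\M}$ is the simple
matroid that $\M$ induces on the set of its parallel classes of non-loops.

\subsection{Quasi series-parallel matroids}

The two excluded minors are self-dual and simple. This gives the closure
properties that we need.

\begin{proposition}\label{prop:closure}
The class of quasi series-parallel matroids is closed under minors and duals. It
contains $\M$ if and only if it contains $\overline{\M}$.
\end{proposition}

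\begin{proof}
Closure under minors is clear, and closure under duals holds because
$\U_{2,4}^*\cong\U_{2,4}$ and $\K_4^*\cong\K_4$. Since $\overline{\M}$ is
isomorphic to a restriction of $\M$, it remains to see that every simple minor
$\N$ of $\M$ is isomorphic to a minor of $\overline{\M}$. Write $\N=(\M|X)/I$
with $I\subseteq X$ independent. If $Y\subseteq X$ has at most two elements, then
$Y\setminus I$ is independent in $\N$, so $Y\cup I$ is independent in $\M$. Thus
$\M|X$ is simple, and so it is isomorphic to a restriction of $\overline{\M}$.
\end{proof}

\subsection{Simple quasi series-parallel matroids}

\begin{proposition}\label{prop:bound}
A nonempty simple quasi series-parallel matroid of rank $r$ has fewer than $2r$
elements.
\end{proposition}

\begin{proof}
Let $\M$ be a counterexample whose ground set $E$ is as small as possible, and
let $r$ be its rank. Clearly $r\geq2$. Moreover $|E|=2r$, since otherwise we
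could delete an element. Because $\U_{2,4}$ is excluded, every line (flat of rank
two) has two or three elements. Call a line \emph{long} if it has three.

\smallskip
\emph{Step 1: every element $e$ lies on at least two long lines.}
The lines through $e$ divide the other $2r-1$ elements into the parallel classes
of $\M/e$. If at most one of these lines were long, then $\overline{\M/e}$ would
have rank $r-1$ and at least $2r-2$ elements. It would be a smaller
counterexample.

\smallskip
\emph{Step 2: $\M$ has a cocircuit $D$ with at most three elements.}
The dual $\M^*$ is also quasi series-parallel, with $2r$ elements and rank $r$.
If it is not simple, it has a circuit of size at most two. If it is simple, it is
another smallest counterexample. Step~1 then gives it a long line, which is a
circuit of size three.

\smallskip
\emph{Step 3: $\M$ contains $\K_4$.}
The complement $H=E\setminus D$ is a hyperplane, so a line through an element of
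$D$ meets $H$ at most once. By Step~1, each element of $D$ is therefore joined to
other elements of $D$ by two different long lines. Hence $D=\{a,b,c\}$ has rank
three, and there are three different long lines
\[
\{b,c,x\},\qquad \{a,c,y\},\qquad \{a,b,z\},
\]
with $x,y,z\in H$. The elements $x,y,z$ are distinct, since two lines share at
most one element. They lie in $H\cap\cl(D)$, a flat properly contained in the
rank three flat $\cl(D)$. So $\{x,y,z\}$ is a fourth long line
(Figure~\ref{fig:K4}). Among any three of our six elements, two lie on one of
these four lines, so there are no other collinear triples. The six elements thus
form a copy of $\K_4$, with $a,b,c$ as the edges at one vertex. This is a
contradiction.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05]
\coordinate (z) at (0,0);
\coordinate (y) at (2,0);
\coordinate (x) at (4,0);
\coordinate (a) at (1,2);
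\coordinate (b) at (0.5,1);
\coordinate (c) at (1.6667,0.6667);
\draw[thick] (z)--(a)--(y);
\draw[thick] (b)--(x);
\draw[thick] (-0.6,0)--(4.6,0) node[right] {$H$};
\foreach \p in {a,b,c,x,y,z} \fill (\p) circle (2pt);
\node[above] at (a) {$a$};
\node[left] at (b) {$b$};
\node[above right] at (c) {$c$};
\node[below] at (x) {$x$};
\node[below] at (y) {$y$};
\node[below] at (z) {$z$};
\end{tikzpicture}
\caption{The copy of $\K_4$ spanned by the cocircuit $\{a,b,c\}$.}\label{fig:K4}
\end{figure}

\begin{remark}
The inequality itself is classical: it follows from \cite{Dirac} for graphs and
from \cite{Brylawski} for matroids. Step~1 is a standard contraction argument,
familiar from Mader's work on graph minors \cite{Mader}. For related uses of
three-element circuits in matroids, see \cite{AGR} and especially
\cite[3.1.1]{CGOW}. Playing such circuits against three-element cocircuits goes
back to Tutte \cite{Tutte}. What keeps the proof above short is Step~2, where the
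minimality is applied to the dual.
\end{remark}

\subsection{Series-parallel matroids}

This subsection is not used in Section~\ref{sec:proof}. It shows that our
definition agrees with the second definition given in \cite{FL}. A \emph{parallel
extension} adds a new element parallel to an existing non-loop, and a
\emph{series extension} is the dual operation. The matroids which these
operations produce from a one-element matroid are called \emph{series-parallel},
and they are connected.

\begin{corollary}[Brylawski]\label{cor:structure}
The quasi series-parallel matroids are exactly the direct sums of series-parallel
matroids.
\end{corollary}

\begin{proof}
An extension of a direct sum takes place in one summand. So the direct sums in
question are the matroids built from the empty one by four operations: adding a
loop, parallel extension, and their duals. By Proposition~\ref{prop:closure},
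each operation preserves the quasi series-parallel class. Conversely, let $\M$ be
a member of the class on a nonempty set $E$. Since $\rk(\M)+\rk(\M^*)=|E|$,
Proposition~\ref{prop:bound} shows that $\M$ and $\M^*$ are not both simple.
Hence $\M$ arises from a proper minor by one of the four operations, and we
conclude by induction.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

Identify the flats of $\K_n$ with the partitions of $[n]$, and write
$\sigma\geq\pi$ when $\sigma$ is obtained from $\pi$ by merging blocks. Let
$B(\pi)$ be the set of blocks of $\pi$ that do not contain $n$. The contraction
$\K_n/\pi$ is loopless of rank $|B(\pi)|$, and its flats correspond to the
partitions $\sigma\geq\pi$. The flat $\sigma$ has rank $|B(\pi)|-|B(\sigma)|$ in
$\K_n/\pi$, and contracting it gives $\K_n/\sigma$.

A subgroup $\Gamma\subseteq\mathfrak{S}_{n-1}$ that preserves $\pi$ acts on
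$\K_n/\pi$ and on $B(\pi)$. Let $A^\Gamma_\pi(t)$ be the polynomial whose $i$-th
coefficient is the permutation representation of $\Gamma$ on the quasi
series-parallel matroids with ground set $B(\pi)$ and corank $i$. Define
$S^\Gamma_\pi(t)$ in the same way, using only simple matroids.

\begin{proposition}\label{prop:main}
For every partition $\pi$ of $[n]$ and every subgroup
$\Gamma\subseteq\mathfrak{S}_{n-1}$ preserving it,
\[
P^\Gamma_{\K_n/\pi}(t)=S^\Gamma_\pi(t)
\quad\text{and}\quad
Z^\Gamma_{\K_n/\pi}(t)=A^\Gamma_\pi(t).
\]
\end{proposition}

\begin{proof}
We use induction on $d=|B(\pi)|$, for all $\Gamma$ at once. For $d=0$ all four
polynomials equal the trivial representation, so let $d>0$.

Send each quasi series-parallel matroid $\M$ on $B(\pi)$ to a partition
$\sigma\geq\pi$ as follows: merge the loops of $\M$ into the block containing
$n$, and merge each parallel class into a single block. This map is
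$\Gamma$-equivariant, and $\overline{\M}$ is a matroid on $B(\sigma)$. Specifying
a matroid amounts to specifying its loops, its parallel classes, and a simple
matroid on those classes. So, by Proposition~\ref{prop:closure},
$\M\mapsto\overline{\M}$ is a bijection from the fiber over any $\sigma\geq\pi$
to the set of simple quasi series-parallel matroids on $B(\sigma)$. This
bijection commutes with $\Gamma_\sigma$ and lowers the corank by $d-|B(\sigma)|$.
Since $\Gamma$ permutes the fibers, the definition of an induced representation
gives
\begin{equation}\label{eq:A}
A^\Gamma_\pi(t)=\sum_{[\sigma]}t^{d-|B(\sigma)|}
\Ind_{\Gamma_\sigma}^{\Gamma}S^{\Gamma_\sigma}_\sigma(t),
\end{equation}
where the sum runs over the $\Gamma$-orbits of partitions $\sigma\geq\pi$.

Now subtract \eqref{eq:Z}, written for $\K_n/\pi$, from \eqref{eq:A}. The terms
with $\sigma\neq\pi$ cancel by induction, leaving
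\[
A^\Gamma_\pi(t)-Z^\Gamma_{\K_n/\pi}(t)=S^\Gamma_\pi(t)-P^\Gamma_{\K_n/\pi}(t).
\]
On the left, the coefficients of $t^i$ and $t^{d-i}$ agree. This follows from
property (iii) and from the equivariant bijection $\M\mapsto\M^*$. On the right,
the coefficient of $t^i$ vanishes for $i\geq d/2$, by property (ii) and
Proposition~\ref{prop:bound}. Hence both sides are zero.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:ordinary} and~\ref{thm:equivariant}]
Take $\pi$ to be the partition into singletons, so that $\K_n/\pi=\K_n$ and
$B(\pi)$ is identified with $[n-1]$. Apply Proposition~\ref{prop:main} with
$\Gamma$ trivial and with $\Gamma=\mathfrak{S}_{n-1}$.
\end{proof}

\begin{example}
Let $n=4$, and let $\pi$ be the partition into singletons. The fiber over $\pi$
consists of $\U_{3,3}$ and $\U_{2,3}$, so $P_{\K_4}(t)=1+t$. The fiber over each
of the other $6+7+1$ partitions is a single matroid, and \eqref{eq:A} reads
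$Z_{\K_4}(t)=(1+t)+6t+7t^2+t^3$.
\end{example}

\begin{remark}
Theorem~1.2 of \cite{FL} speaks of an $\mathfrak{S}_{n-1}$ subgroup of
$\mathfrak{S}_n$, and its proof takes this to mean a vertex stabilizer, as we
have done. The only other such subgroups are the conjugates of
$\mathrm{PGL}_2(\mathbb{F}_5)\cong\mathfrak{S}_5$ in $\mathfrak{S}_6$, and for
these the statement would be false. Indeed, by \eqref{eq:Z} and (ii), the
coefficient of $t^4$ in the equivariant $Z$-polynomial of $\K_6$ is the
permutation representation on partitions with two blocks. The $3$-transitive
group $\mathrm{PGL}_2(\mathbb{F}_5)$ has three orbits on these, whereas
$\mathfrak{S}_5$ has five orbits on $\mathcal{A}(5,1)$.
\end{remark}

\end{document}
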